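\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{define}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\newtheorem{oques}[theorem]{Open Question}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\End}{{\rm End}}
\newcommand{\qed}{\hfill\rule{2mm}{2mm}\medskip}

\begin{document}

\title{The Automorphism Conjecture Holds for Ordered Sets of Width $\leq 40$ and Fails in General}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the Automorphism Conjecture for ordered sets of width at most $40$, with an exponential rate of convergence. The best previous bound on the width was $11$. We also show that the conjecture is false in general, even for bounded height: the largest ratio of automorphisms to endomorphisms among ordered sets with $n$ elements tends to $1$.
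\end{abstract}

\section{Introduction}

All ordered sets in this paper are finite. An {\bf endomorphism} of an ordered set $P$ is a map $f:P\to P$ with $f(x)\leq f(y)$ whenever $x\leq y$. By finiteness, the bijective endomorphisms are exactly the {\bf automorphisms}. We write $\End(P)$ for the monoid of endomorphisms and $\Aut(P)$ for the group of automorphisms. The following question is due to Rival and Rutkowski (\cite{RiRut}, Problem 3).

\begin{ques}\label{problem}
{\bf (Automorphism Problem.)} Does
$$\max_{|P|=n}\frac{|\Aut(P)|}{|\End(P)|}$$
tend to $0$ as $n\to\infty$?
\end{ques}

The assertion that it does is known as the {\bf Automorphism Conjecture}. It has been verified for lattices \cite{LiuWan}, for series-parallel ordered sets \cite{SchrSP}, for ordered sets of dimension $2$ and interval orders \cite{SchrDim}, and for ordered sets of bounded height with a smallest element \cite{Bona}.

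The {\bf width} of $P$ is the largest size of an antichain in $P$, and the {\bf height} is one less than the largest size of a chain. B\'ona and Martin \cite{BonaMartin} proved the conjecture for graded ordered sets with at most $4$ elements of each rank. Schr\"oder (\cite{Schr11}, Theorem 8.10) proved it for all ordered sets of width at most $11$. He gave a second proof in \cite{Schr11b} and further bounds on $|\Aut(P)|$ in \cite{SchrCC}, both using deep results on primitive permutation groups. To our knowledge, $11$ is the largest width treated so far.

We prove two results. Theorem \ref{width40} raises the width from $11$ to $40$ and shows that the ratio decays exponentially. Theorem \ref{counter} answers Question \ref{problem} in the negative: the limit exists and equals $1$, even when the height is bounded by a suitable constant. Both proofs are elementary and self-contained.

Section \ref{patchsec} introduces patches, which are subsets that can be collapsed while the rest of the ordered set stays fixed. Many small patches force the ratio to be small. Section \ref{stabsec} treats the opposite situation. Theorem \ref{fourth} shows that, in the absence of small patches, the order of a group of automorphisms is at most the fourth root of the product of the factorials of its orbit sizes. Section \ref{widthsec} combines these facts to settle width at most $40$. In Section \ref{towersec} we construct ordered sets for which the bound of Theorem \ref{fourth} is attained. They consist of towers of many types, held together so that an endomorphism which retains eight types must be an automorphism. Section \ref{countsec} chooses the towers so that the remaining endomorphisms are negligible in number. Section \ref{conclusec} lists what remains open.

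\section{Patches}\label{patchsec}

One way to obtain many endomorphisms is to combine every automorphism with a local collapse. This idea is used in \cite{BonaMartin} and in Proposition 8.3 of \cite{Schr11}. We need it for subsets that are not necessarily invariant under $\Aut(P)$.

\begin{define}
A subset $W$ of an ordered set $P$ is a {\bf patch} iff there is a non-injective $f\in\End(P)$ such that $f[W]\subseteq W$ and $f(x)=x$ for all $x\in P\setminus W$.
\end{define}

\begin{lem}\label{manypatches}
Suppose that every $\Aut(P)$-orbit has at most $w$ elements and that $P$ contains $r$ pairwise disjoint patches with at most $b$ elements each. Then $|\End(P)|\geq(1+w^{-b})^r|\Aut(P)|$.
\end{lem}

{\bf Proof.}
Let $W_1,\ldots,W_r$ be the patches, with endomorphisms $f_1,\ldots,f_r$. For $I\subseteq\{1,\ldots,r\}$, let $f_I$ be the composition of the $f_i$ with $i\in I$. For $\Phi\in\Aut(P)$, the map $\Phi\circ f_I$ is non-injective on $W_i$ iff $i\in I$. Hence $\Phi\circ f_I$ determines $I$. It also determines $\Phi$ outside $\bigcup_{i\in I}W_i$, which leaves at most $w^{b|I|}$ possibilities for $\Phi$. Thus $|\End(P)|\geq\sum_I w^{-b|I|}|\Aut(P)|$, as claimed.
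\qed

Let $H$ be a subgroup of $\Aut(P)$. Every $H$-orbit is an antichain. For $H$-orbits $O$ and $O'$, write $O\prec O'$ iff some element of $O$ is strictly below some element of $O'$. In that case every element of $O$ is below an element of $O'$, and every element of $O'$ is above an element of $O$. Therefore $\prec$ is a strict order on the orbits. The next definition is the orbit graph of \cite{Schr11}, Definition 3.4, taken for an arbitrary subgroup and with the fixed points omitted.

\begin{define}
Two $H$-orbits $O\prec O'$ are {\bf adjacent}, or {\bf neighbors}, iff some element of $O$ is incomparable to some element of $O'$. The {\bf orbit graph} ${\cal O}(H)$ has this adjacency, and its vertices are the $H$-orbits with more than one element. The union of these orbits is the {\bf support} of $H$.
\end{define}

If two orbits are adjacent, then each element of either one is comparable to some, but not all, elements of the other. In particular, neither is a singleton.

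\begin{lem}\label{treepatch}
If a component of ${\cal O}(H)$ is a tree or a triangle, then the union of its vertices is a patch.
\end{lem}

{\bf Proof.}
We first choose a point $x_O$ in each vertex $O$ of the component so that $x_O<x_{O'}$ whenever $O\prec O'$ are adjacent. For a tree, start at any vertex and make the choices one edge at a time. For a triangle, the vertices can be labeled so that $O_1\prec O_2\prec O_3$, and we choose a chain that meets all three.

Let $f$ map each vertex $O$ of the component to $x_O$ and fix all other points. Then $f$ is not injective, and it maps every orbit into itself. Let $x<y$, with $x\in O$ and $y\in O'$. If $O$ and $O'$ are not adjacent, then all of $O$ is below all of $O'$, so $f(x)<f(y)$. If they are adjacent, then both or neither belong to the component, and again $f(x)<f(y)$.
\qed

\section{Bounding the Number of Automorphisms in the Absence of Patches}\label{stabsec}

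We bound $|H|$ by passing to the stabilizer $H_x$ of a point $x$. This divides the order of the group by $|H\cdot x|$, and it breaks some orbits into smaller ones. We measure the second effect with multinomial coefficients.

\begin{nota}
For a subgroup $H$ of $\Aut(P)$, let $m(H):=\prod_O|O|!$, where $O$ runs through the $H$-orbits. For $x\in P$ and an $H$-orbit $O$, let
$$\mu_x(O):=\frac{|O|!}{\prod_A|A|!},$$
where $A$ runs through the $H_x$-orbits in $O$. We say that $x$ {\bf splits} $O$ iff $\mu_x(O)>1$. An orbit $O'$ is a {\bf copy} of $O$ iff there is a bijection $O\to O'$ that commutes with the action of $H$.
\end{nota}

Note that $m(H)/m(H_x)=\prod_O\mu_x(O)$. A point in a vertex $O$ of ${\cal O}(H)$ splits $O$ and all neighbors of $O$. If $O'$ is a copy of $O$, then $\mu_z(O')=\mu_z(O)$ for all $z\in P$. Moreover, each $x\in O$ then has the same stabilizer as some point of $O'$, so $x$ also splits all neighbors of $O'$.

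\begin{lem}\label{split}
Let $O$ be an $H$-orbit of size $s\geq2$, let $x\in O$, and let $x$ split the $H$-orbit $O'$ of size $t$. Then the following hold.
\begin{enumerate}
\item\label{split1} $\mu_x(O')\geq t$.
\item\label{split2} If $t>s$, then $\mu_x(O')\geq s^2$.
\item\label{split3} If $t<s$, then $s\geq4$ and $\mu_x(O)\geq s(s-1)$.
\item\label{split4} If $t=s$ and $O'$ is not a copy of $O$, then $s\geq4$ and $\mu_x(O')\geq\binom s2$. If, in addition, $s\leq5$, then $\mu_x(O)\geq s(s-1)$.
\end{enumerate}
\end{lem}

{\bf Proof.}
Let $A$ be a smallest $H_x$-orbit in $O'$, let $a:=|A|$ and let $y\in A$. Then $1\leq a\leq t/2$ and $\mu_x(O')\geq\binom ta$, which proves part \ref{split1}.

Consider the relation $R:=\{(\Phi(x),\Phi(y)):\Phi\in H\}$ between $O$ and $O'$. Each $x'\in O$ is related to a set $R(x')$ of $a$ points, and each point of $O'$ is related to $as/t$ points. Hence $t$ divides $as$, and, because $a<t$, we have $\gcd(s,t)>1$. We will also use that $\mu_x(O)\geq s(s-1)$ unless $H_x$ is transitive on $O\setminus\{x\}$.

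For part \ref{split2}, divisibility excludes $a=1$. If $a=2$, then $t=2s$ and $\binom t2\geq s^2$. Let $a\geq3$, so that $t\geq6$. For $t=6$ the gcd condition gives $s\leq4$, and $\binom63>4^2$. It also excludes $t=7$. For $t\geq8$ we have $\binom ta\geq\binom t3\geq(t-1)^2\geq s^2$.

For part \ref{split3}, the gcd condition shows that $s$ is composite, so $s\geq4$. Suppose that $H_x$ is transitive on $O\setminus\{x\}$. We use the standard proof of Fisher's inequality. Because $H$ is doubly transitive on $O$, the sets $R(x')$ and $R(x'')$ meet in the same number $\lambda$ of points for all $x'\neq x''$. We have $\lambda<a$, because otherwise $A$ would be $H$-invariant. Let $N$ be the $s\times t$ incidence matrix of $R$. Then $NN^T$ has diagonal entries $a$ and all other entries $\lambda$, so it is nonsingular. This gives $s\leq t$, a contradiction.

For part \ref{split4}, if $a=1$, then $R$ is a bijection and $O'$ is a copy of $O$. Thus $a\geq2$, which gives the first two claims. If $s\leq5$, then $a=2=as/t$. The points $x'\neq x$ with $R(x')\cap R(x)\neq\emptyset$ then form an $H_x$-invariant set with one or two elements. Hence $H_x$ is not transitive on the $s-1\geq3$ points of $O\setminus\{x\}$.
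\qed

\begin{theorem}\label{fourth}
Let $H$ be a subgroup of $\Aut(P)$ whose orbits have at most $w$ elements. If the support of $H$ contains no patch with at most $8w^2$ elements, then $|H|^4\leq m(H)$.
\end{theorem}

{\bf Proof.}
We use induction on $|H|$, the trivial group being clear. The hypotheses pass to subgroups. It therefore suffices to find an $x$ in the support with $m(H)/m(H_x)\geq|H\cdot x|^4$, because then
$$|H|^4=|H\cdot x|^4|H_x|^4\leq|H\cdot x|^4m(H_x)\leq m(H).$$
Suppose, for a contradiction, that every $x$ in the support satisfies
\begin{equation}\label{small}
\prod_{O'}\mu_x(O')<|H\cdot x|^4 .
\end{equation}

Each neighbor of $H\cdot x$ contributes a factor of at least $2$ to this product, so all degrees in ${\cal O}(H)$ are less than $4w$. Call a vertex {\bf inner} iff its degree is at least $2$. A component that is a triangle, or a tree with at most two inner vertices, would have at most $8w$ vertices. By Lemma \ref{treepatch}, it would give a patch with at most $8w^2$ elements. Hence there are no such components. In particular, every component has at least four vertices, inner vertices exist, and every inner vertex has an inner neighbor. Let $s$ be the smallest size of an inner vertex.

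\medskip
{\em Case 1: Some inner vertex $O$ of size $s$ has two neighbors $O_1,O_2$ of size at least $s$.}
Let $x\in O$. If one of $O_1,O_2$ has more than $s$ elements, then, by parts \ref{split1} and \ref{split2} of Lemma \ref{split}, the product in (\ref{small}) is at least $s\cdot s\cdot s^2$. This is impossible, so $|O_1|=|O_2|=s$.

{\em Case 1.1: Both $O_1$ and $O_2$ are copies of $O$.}
The component of $O$ has a fourth vertex $O_3$ that is adjacent to one of $O,O_1,O_2$, and $x$ splits $O_3$. If $|O_3|\geq s$, then the product in (\ref{small}) has four factors that are at least $s$. If $|O_3|<s$, then part \ref{split3} of Lemma \ref{split} gives $s\geq4$ and
$$\mu_x(O)\mu_x(O_1)\mu_x(O_2)\geq(s(s-1))^3\geq s^4.$$
Either way, (\ref{small}) fails.

{\em Case 1.2: $O_2$, say, is not a copy of $O$.}
If $O_1$ is not a copy of $O$ either, let $O^*:=O$. Otherwise, let $O^*:=O_2$. In both cases, a point $z\in O^*$ splits the other two of the orbits $O,O_1,O_2$, and neither of these is a copy of $O^*$. By part \ref{split4} of Lemma \ref{split}, we have $s\geq4$, and the product in (\ref{small}) for $z$ is at least $\mu_z(O^*)\binom s2^2$. For $s\geq6$, this is at least $s^3(s-1)^2/4\geq s^4$. For $s=4$, it is at least $12\cdot6^2>4^4$, and for $s=5$, it is at least $20\cdot10^2>5^4$. Again (\ref{small}) fails.

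\medskip
{\em Case 2: No inner vertex of size $s$ has two neighbors of size at least $s$.}
Let $O$ be an inner vertex of size $s$, let $x\in O$, and let $O_1$ be an inner neighbor of $O$. Then $|O_1|\geq s$. The other neighbors of $O$, of which there is at least one, have fewer than $s$ elements and hence have degree $1$. If $|O_1|=s$, the same would hold for $O_1$, and the component would be a tree with two inner vertices. Hence $|O_1|>s$. By parts \ref{split2} and \ref{split3} of Lemma \ref{split}, the orbits $O$, $O_1$ and one further neighbor of $O$ contribute at least $s(s-1)\cdot s^2\cdot2\geq s^4$ to the product. This contradicts (\ref{small}).
\qed

\section{The Automorphism Conjecture for Ordered Sets of Width $\leq 40$}\label{widthsec}

The {\bf rank} of $x\in P$ is the height of $\{p\in P:p\leq x\}$, and $R_j$ denotes the antichain of elements of rank $j$. The following lower bound comes from the proof of Theorem 1 in \cite{DRSW}. We include the short argument.

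\begin{lem}\label{chainmaps}
If $|P|=n$ and $R_j\neq\emptyset$, then $|\End(P)|\geq2^{n-|R_j|}$.
\end{lem}

{\bf Proof.}
Let $c_0<\cdots<c_h$ be a longest chain. Map $R_j$ to $c_j$. Map $R_i$ arbitrarily into $\{c_i,c_{i+1}\}$ for $i<j$, and arbitrarily into $\{c_{i-1},c_i\}$ for $i>j$. Each of these maps preserves the order.
\qed

\begin{theorem}\label{width40}
There is a $c>0$ such that every ordered set $P$ with $n$ elements and width at most $40$ satisfies
$$\frac{|\Aut(P)|}{|\End(P)|}\leq2^{40-cn}.$$
In particular, the Automorphism Conjecture holds for width at most $40$.
\end{theorem}

{\bf Proof.}
Let $w:=40$ and $b:=8w^2$. Orbits and ranks are antichains, so they have at most $w$ elements. Choose a maximal family of pairwise disjoint patches with at most $b$ elements each. Let $r$ be their number and let $Y$ be their union.

If $w^{br}>2^{0.004n}$, then $r>0.004n/(b\log_2w)$. Lemma \ref{manypatches} then bounds the ratio by $2^{-c'n}$ for an absolute constant $c'>0$.

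Now let $w^{br}\leq2^{0.004n}$, and let $H$ be the group of automorphisms that fix $Y$ pointwise. Then $|\Aut(P)|\leq w^{br}|H|$. By maximality, every patch with at most $b$ elements meets $Y$, so none is contained in the support of $H$. The sequence $(t!)^{1/t}$ is increasing, and $40!<8.2\cdot10^{47}<2^{159.2}$. Theorem \ref{fourth} therefore gives
$$|H|\leq m(H)^{1/4}\leq(40!)^{n/160}\leq2^{0.995n}.$$
Thus $|\Aut(P)|\leq2^{0.999n}$, while $|\End(P)|\geq2^{n-40}$ by Lemma \ref{chainmaps}. Take $c:=\min\{c',0.001\}$.
\qed

\section{Towers and Their Scaffolding}\label{towersec}

We now turn to the counterexamples. Remark 8.12 of \cite{Schr11} exhibits an $8$-crown, partitioned into four antichains, such that every endomorphism that preserves these antichains is an automorphism. That example is the case $k=2$ of our building block.

\begin{define}
For $k\geq2$, the {\bf $k$-lock} is the ordered set with elements $a_i,b_i,c_i,d_i$, $1\leq i\leq k$, and comparabilities
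$$a_i<c_i,\qquad b_i<c_i,\qquad b_i<d_i,\qquad a_i<d_{i'}\ \mbox{ for }i\neq i'.$$
Its four {\bf cells} are the sets of all $a_i$, all $b_i$, all $c_i$ and all $d_i$.
\end{define}

\begin{lem}\label{lock}
The endomorphisms of the $k$-lock that map each cell into itself are the $k!$ automorphisms that apply one permutation to all indices.
\end{lem}

{\bf Proof.}
Such an endomorphism is given by four self-maps of $\{1,\ldots,k\}$. The first three families of comparabilities force these maps to be equal, and the fourth forces the common map to be injective. The converse is clear.
\qed

\begin{define}
The {\bf tower} $T(k,L)$ is the linear sum
$$s_0<Q_1<s_1<\cdots<Q_L<s_L$$
of $k$-locks $Q_t$ and single points $s_t$, called {\bf separators}. Its {\bf cells} are the cells of its locks and the sets $\{s_t\}$.
\end{define}

This tower has $(4k+1)L+1$ elements, $5L+1$ cells and height $3L$.

To force an endomorphism to preserve cells, we need many points that it must fix. We obtain them from the following observation, which is modeled on the generation of projective planes by joins and meets (see \cite{Hall}).
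\begin{quote}
$(*)$ If $f\in\End(P)$ fixes each element of $A\subseteq P$, and $u$ is the only upper bound or the only lower bound of $A$, then $f(u)=u$.
\end{quote}

\begin{define}
A {\bf strip} is a finite initial segment of the list
$$y_1,\ldots,y_6,\ x_6,\ x_7,y_7,\ x_8,y_8,\ x_9,y_9,\ \ldots,$$
in which the only comparabilities are $x_t<y_u$ for $t-u\in\{-1,0,3,5\}$. The elements $y_1,\ldots,y_6$ are its {\bf seeds}. The elements $x_t$ and $y_t$ with $t$ divisible by $7$ are its {\bf lower ports} and {\bf upper ports}, respectively.
\end{define}

\begin{lem}\label{strip}
Within a strip, the following hold.
\begin{enumerate}
\item\label{strip1} Each $x_t$ is the only lower bound of $\{y_{t-5},y_{t-3}\}$, and each $y_t$ with $t\geq7$ is the only upper bound of $\{x_{t-1},x_t\}$. Each of these pairs occurs earlier in the list than its bound and contains at most one port.
\item\label{strip2} Two distinct lower ports have no common upper bound, and two distinct upper ports have no common lower bound.
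\end{enumerate}
\end{lem}

{\bf Proof.}
The positive differences between elements of $\{-1,0,3,5\}$ are $1,\ldots,6$, and each occurs exactly once.
\qed

\begin{define}\label{construction}
Let $J\geq8$. For $j=1,\ldots,J$, take $m_j\geq1$ disjoint copies of a tower $T(k_j,L_j)$, and call them the towers of {\bf type} $j$. Add the following new elements and comparabilities.
\begin{enumerate}
\item For each $j$, add a {\bf hub} $h_j$ above all towers of type $j$. For each two-element set $e=\{i,j\}$ of types, add a {\bf connector} $p_e$ below $h_i$ and $h_j$.
\item For each cell $X$ of each tower, add two {\bf upper guards} above $X$ and two {\bf lower guards} below $X$. Let $Z$ be the set of all hubs and guards.
\item For each eight-element set $S$ of types, add a strip $\Sigma_S$ that is long enough to contain $y_{14|Z|}$. Choose six pairwise disjoint perfect matchings $M^S_1,\ldots,M^S_6$ of the complete graph on $S$. (For instance, identify $S$ with ${\mathbb Z}_2^3$ and use six nonzero translations.) For $t\leq6$, put the seed $y_t$ of $\Sigma_S$ above the four connectors $p_e$ with $e\in M^S_t$.
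\item In every strip, assign two ports to each $z\in Z$, using no port twice. If $z$ is a hub or an upper guard, use lower ports and put them below $z$. If $z$ is a lower guard, use upper ports and put them above $z$.
\end{enumerate}
The resulting set, ordered by the transitive closure, is a {\bf scaffolded ordered set}.
\end{define}

The connectors, the lower guards and the $x_t$ are minimal. The hubs, the upper guards and the $y_t$ are maximal. Tower elements are neither minimal nor maximal. Consequently, transitivity only adds comparabilities among a single tower, its guards and its hub. Each tower keeps its original order, and elements of different towers are incomparable. Permuting the indices of one lock preserves all defining comparabilities, so a scaffolded ordered set $P$ satisfies
\begin{equation}\label{autlower}
|\Aut(P)|\geq\prod_{j=1}^J(k_j!)^{m_jL_j}.
\end{equation}

\begin{define}
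An endomorphism of a scaffolded ordered set {\bf retains} the type $j$ iff it maps some separator of a tower of type $j$ into a tower of type $j$.
\end{define}

\begin{prop}\label{rigid}
An endomorphism $f$ of a scaffolded ordered set that retains at least eight types is an automorphism.
\end{prop}

{\bf Proof.}
Let $S$ be a set of eight retained types.

{\em Step 1: $f$ fixes $h_i$ for all $i\in S$.}
Let $N_i$ consist of the towers of type $i$, their upper guards, and $h_i$. This set is closed upward. Because $i$ is retained and $h_i$ is above all separators of type $i$, we have $f(h_i)\in N_i$.

Let $j\in S\setminus\{i\}$. A lower bound of an element of $N_i\setminus\{h_i\}$ belongs to $N_i$, or is a lower guard of a tower of type $i$, or is a port assigned to an upper guard of such a tower. None of these is a lower bound of an element of $N_j$. However, $f(p_{\{i,j\}})$ is a lower bound of both $f(h_i)\in N_i$ and $f(h_j)\in N_j$. Hence $f(h_i)=h_i$.

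{\em Step 2: $f$ fixes all $p_e$ with $e\subseteq S$, and all of $\Sigma_S$.}
The connector $p_{\{i,j\}}$ is the only lower bound of $\{h_i,h_j\}$. By $(*)$, it is fixed for $i,j\in S$.

Consider an upper bound of the four connectors $p_e$, $e\in M^S_t$. It must be a hub or a seed. It is not a hub, because the sets $e$ are disjoint. Every seed is above exactly four connectors, and these determine its strip and its index. Thus the seed $y_t$ of $\Sigma_S$ is the only upper bound, and it is fixed.

The bounds in part \ref{strip1} of Lemma \ref{strip} remain unique in the whole ordered set. Indeed, a further bound would be a connector or an element of $Z$. No connector is below two seeds of one strip, because the matchings are disjoint. An element of $Z$ is comparable only to ports of the strip, and each pair in question contains at most one port. Applying $(*)$ along the list shows that $f$ fixes $\Sigma_S$ pointwise.

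{\em Step 3: $f$ fixes every element outside the towers.}
Let $z\in Z$. By part \ref{strip2} of Lemma \ref{strip}, and because no port is a seed or is used twice, $z$ is the only upper bound or the only lower bound of its two ports in $\Sigma_S$. Hence $f$ fixes all guards and all hubs. Step 2 now applies to every set of eight types.

{\em Step 4: $f$ is an automorphism.}
Let $X$ be a cell and let $x\in X$. Then $f(x)$ is above both lower guards and below both upper guards of $X$. It is therefore neither minimal nor maximal, so it lies in a tower. A tower element above a lower guard of $X$ is greater than or equal to an element of $X$, and dually. Hence $x'\leq f(x)\leq x''$ for some $x',x''\in X$. Because $X$ is an antichain, $f(x)\in X$. Thus $f$ fixes the separators and, by Lemma \ref{lock}, permutes each lock. So $f$ is bijective.
\qed

\begin{remark}\label{sharp}
{\rm
The exponent $4$ in Theorem \ref{fourth} is best possible. Let $H$ be the group of all index permutations of the locks in a scaffolded ordered set. Its nontrivial orbits are the cells of the locks, so $|H|^4=m(H)$. An endomorphism that moves only points in the support of $H$ retains all types. By Proposition \ref{rigid}, this support contains no patch.
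}
\end{remark}

\section{Counterexamples to the Automorphism Conjecture}\label{countsec}

It remains to make the endomorphisms that retain at most seven types rare. We arrange for all types to contribute about equally to the right side of (\ref{autlower}). As $j$ increases, the locks become much larger and the towers become much shorter. A tower then has few maps into a tower of another type, because the target is either too thin or too short.

\begin{nota}\label{param}
Fix $J\geq8$. For an integer $q\geq2$ and $j=1,\ldots,J$, set
$$k_j:=q^{J^j},\qquad L_j:=J^{2(J-j)+1},\qquad m_j:=J^j\,\frac{k_J}{k_j},\qquad E:=J^{2J+1}k_J .$$
The symbols $O$ and $o$ refer to $q\to\infty$ with $J$ fixed. The {\bf skeleton} of a scaffolded ordered set consists of all elements that do not belong to a lock.
\end{nota}

These choices give, for every $j$,
\begin{equation}\label{balance}
L_jJ^j=J^{2J+1-j}\qquad\mbox{and}\qquad m_jk_jL_jJ^j=E.
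\end{equation}
The locks have $\gamma k_J$ elements in total, where $\gamma:=4\sum_{j=1}^JJ^{2J+1-j}$ does not depend on $q$. The number of cells is $O(k_J/q)$.

With the shortest admissible strips, the skeleton also has $O(k_J/q)$ elements. The scaffolded ordered set then has $n_q=\gamma q^{J^J}+O(q^{J^J-1})$ elements. Given a large $n$, let $q$ be the largest integer with $n_q\leq n$, and lengthen one strip by $n-n_q$ elements. Call the result $P_n$. We have $q\to\infty$ as $n\to\infty$, and $n-n_q<n_{q+1}-n_q=O(k_J/q)$. Thus $P_n$ has $n$ elements, its skeleton has $O(k_J/q)$ elements, and $\log_qn=J^J+o(1)$. Its height is $3L_1+2$, which does not depend on $n$.

\begin{lem}\label{autcount}
$\log_q|\Aut(P_n)|\geq(J-o(1))E$.
\end{lem}

{\bf Proof.}
Because $k!\geq(k/e)^k$, we have $\log_q(k_j!)\geq(1-o(1))k_jJ^j$. Now use (\ref{autlower}) and (\ref{balance}).
\qed

\begin{lem}\label{endcount}
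At most $q^{(48+o(1))E}$ endomorphisms of $P_n$ retain fewer than eight types.
\end{lem}

{\bf Proof.}
There are at most $n^{O(k_J/q)}=q^{o(E)}$ possible restrictions of an endomorphism $f$ to the skeleton. Fix one of them. It determines which types are retained. We bound the number of ways to extend it to the locks, with error terms that do not depend on the chosen restriction.

Let $T$ be a tower of type $i$ with separators $s_0,\ldots,s_{L_i}$. Its $t$-th lock has $4k_i$ elements and is mapped into the interval
$$I_t:=\{p\in P_n:f(s_{t-1})\leq p\leq f(s_t)\}.$$
If $f(s_{t-1})=f(s_t)$, then $|I_t|=1$. Among the indices $t$ with $f(s_{t-1})<f(s_t)$, at most one has $f(s_{t-1})$ minimal, and at most one has $f(s_t)$ maximal. For these two we use $|I_t|\leq n$.

For the remaining indices, if there are any, both endpoints of $I_t$ lie in towers. Because the points $f(s_t)$ form a chain, all these endpoints lie in a single tower $T'$, say of type $j$, and then $I_t\subseteq T'$. Because $T'$ has height $3L_j$, there are at most $\min\{L_i,3L_j\}$ such indices. Moreover, $\log_q|T'|=J^j+o(1)$. Hence the logarithm to base $q$ of the number of extensions to $T$ is at most
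\begin{equation}\label{tower}
(1+o(1))\left(8k_iJ^J+4k_iJ^j\min\{L_i,3L_j\}\right),
\end{equation}
where the second summand is omitted if there are no remaining indices.

We compare both summands with $E_i:=k_iL_iJ^i=k_iJ^{2J+1-i}=E/m_i$. Because $i\leq J$, the first summand is at most $(8/J)E_i$. The second is at most
$$\begin{array}{ll}
4k_iL_iJ^j\leq(4/J)E_i &\mbox{if }j<i,\\[2pt]
12k_iL_jJ^j=12k_iJ^{2J+1-j}\leq(12/J)E_i &\mbox{if }j>i,\\[2pt]
4k_iL_iJ^i=4E_i &\mbox{if }j=i.
\end{array}$$
The case $j=i$ occurs only if the type $i$ is retained.

Now sum (\ref{tower}) over the $m_i$ towers of type $i$. The result is at most $(20/J+o(1))E$ if $i$ is not retained, and at most $(4+20/J+o(1))E$ if it is. With at most seven retained types, the sum over all $J$ types is at most $(7\cdot4+20+o(1))E$.
\qed

\begin{theorem}\label{counter}
For every $\varepsilon\in(0,1)$ there are constants $h$ and $c>0$ such that, for all sufficiently large $n$, some ordered set $P$ with $n$ elements and height $h$ satisfies
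$$|\Aut(P)|\geq n^{cn}\qquad\mbox{and}\qquad|\End(P)\setminus\Aut(P)|\leq|\Aut(P)|^{\varepsilon}.$$
Consequently, the Automorphism Conjecture is false, and
$$\lim_{n\to\infty}\max_{|P|=n}\frac{|\Aut(P)|}{|\End(P)|}=1.$$
\end{theorem}

{\bf Proof.}
Choose $J>48/\varepsilon$, and let $P:=P_n$ and $h:=3L_1+2$. By Proposition \ref{rigid}, an endomorphism that is not an automorphism retains fewer than eight types. Lemmas \ref{autcount} and \ref{endcount} now give the second inequality for large $n$. The first follows from Lemma \ref{autcount}, because $E/n$ and $\log_qn$ converge to positive constants. For $\varepsilon=1/2$, we obtain
$$1\geq\frac{|\Aut(P)|}{|\End(P)|}\geq\frac1{1+n^{-cn/2}},$$
which proves the last claim.
\qed

\section{Conclusion}\label{conclusec}

Theorem \ref{counter} also settles the question, raised in \cite{SchrDim} and recalled in \cite{BonaMartin}, whether the ratio is at most $1/2$ for all ordered sets with at least two elements. No constant less than $1$ is an upper bound.

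The lock governs both of our results. It has $4k$ elements and contributes a factor $k!$ to the number of automorphisms. For $k\leq40$ we have $k!<2^{4k}$, so the maps into a chain from Lemma \ref{chainmaps} compensate for this factor, whereas $41!>2^{164}$. In view of Remark \ref{sharp}, progress beyond width $40$ calls for a better lower bound on $|\End(P)|$, or for a use of the width that goes beyond bounding the sizes of orbits and ranks.

Our counterexamples have bounded height, so their width grows linearly with $n$. They therefore leave the following question unanswered.

\begin{oques}
Does the Automorphism Conjecture hold for ordered sets of width at most $w$, for every fixed $w$?
\end{oques}

We have made no attempt to minimize the height in Theorem \ref{counter}. It would be interesting to know the smallest height for which the conjecture fails.

\end{document}
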